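# Linear equations with random coefficients: the exact stability horizon, and stability for all time of Riccati diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bishop and Del Moral proved that a random perturbation of size $\epsilon$ of a stable linear system is stable in moments up to times of order $\log(1/\epsilon)$. We determine the exact horizon that moment hypotheses guarantee. Under their hypotheses it is always of larger order, and for sub-Gaussian fluctuations it is of order $\epsilon^{-2}$. For coefficients driven by a small-noise diffusion we prove stability for all time, with a loss of order $n\epsilon^2$ in the decay rate of the $L^n$ norm. This applies to their motivating example, matrix Riccati diffusions, under detectability and stabilisability alone. It yields time-uniform $N^{-1/2}$ error bounds for ensemble Kalman–Bucy filters with unstable, partially observed signals in any dimension.

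## 1. Known results

We write $|\cdot|$ for the Euclidean and spectral norms, $\|Y\|_n=(\mathbb E|Y|^n)^{1/n}$, and $\mu(A)=\lambda_{\max}((A+A')/2)$. Let $A^\epsilon_t$ be a càdlàg random $r\times r$ matrix. Define its transition matrix by
$$\partial_t\mathcal E_{s,t}=A_t^\epsilon\mathcal E_{s,t},\qquad \mathcal E_{s,s}=I .$$
It governs the equation
$$dX_t=A_t^\epsilon X_t\,dt+B_t\,dW_t,\tag{1}$$
where the Brownian motion $W$ is independent of the coefficients.

Let $A_t$ be deterministic and put $\xi_t=|A^\epsilon_t-A_t|$. Bishop and Del Moral [1] use the following hypotheses.

* **(H0)** $|A_t-A_\infty|\le a_0e^{-b_0t}$, and $c_0:=-\mu(A_\infty)>0$.
* **(H2)** (H0) holds, and $\|\xi_t\|_k\le c_k\epsilon$ and $\|A_t^\epsilon\|_k\le d_1+d_2\epsilon\sqrt k$ for all $t\ge0$, $k\ge1$, $\epsilon\le1$.

Their main result [1, Theorem 2.1] states that under (H2)
$$\|\mathcal E_{s,s+t}\|_n\le e^{-c_0t/4}\quad\text{for }T_n\le t\le T_n^\epsilon,\qquad\text{where }T_n^\epsilon\asymp\log(1/\epsilon).\tag{2}$$
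It also bounds $\mathbb E\log|\mathcal E_{s,s+t}|$, and asserts that $\limsup_k t_k^{-1}\log|\mathcal E_{s,t_k}|<-c_0/2$ with high probability whenever $t_k\uparrow\infty$.

The motivating example is $A_t^\epsilon=A-P_tS$. Here $P_t$ is the sample covariance of an ensemble Kalman–Bucy filter, $A$ is the signal drift, and $S\ge0$ describes the observations. The best results I know for this example are the following.

* In dimension one, moment stability holds for all time [4].
* In higher dimension, [2] proves time-uniform moment and fluctuation bounds for $P_t$ under full observation, $S>0$. Its moment estimate for $\mathcal E$ also needs $\mu(A-P_\infty S)<0$, excludes the perturbed-observation filter, and holds on a finite horizon. See also the survey [3].
* Time-uniform bounds for the ensemble mean are known for stable signals [5]. In discrete time, [6] proves time-uniform covariance bounds for unstable signals, but its bound for the mean (Theorem 6.7) assumes $|S^{1/2}AS^{-1/2}|<1$.
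* Detectable systems are treated in [7] for square-root filters with noise-free dynamics, and in [8] for the mean-field filter. In both cases the covariance evolves deterministically after initialisation.

For moment stability with Markov coefficients in general, see [9, 10].

## 2. New results

### 2.1 The exact horizon

Assume only that the transition matrix of $A_t$ is bounded by $Le^{-\alpha(t-s)}$. Variation of constants and Gronwall's lemma give the classical bound
$$|\mathcal E_{s,s+t}|\le K\exp\Big(-\alpha t+L\int_s^{s+t}\xi_u\,du\Big)\tag{3}$$
with $K=L$. Under (H0), the logarithmic norm inequality gives (3) with $(K,L,\alpha)=(e^{a_0/b_0},1,c_0)$.

Fix positive numbers $(m_k)_{k\ge1}$ and a memory length $\tau\in(0,\infty]$. Suppose that $\xi$ is adapted to a filtration $(\mathcal F_u)$, taken to be trivial for $u<0$, and that
$$\mathbb E[\xi_u^k\mid\mathcal F_{u-\tau}]\le m_k^k\qquad(u\ge0,\ k=1,2,\dots).\tag{4}$$
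For $\tau=\infty$ this is an unconditional moment bound, as in [1]. For $\delta>0$ define
$$J(h)=\sup_{k\ge1}k\log^+\frac h{m_k},\qquad \Theta_\delta=\inf_{h>\delta}\frac{J(h)}{h-\delta}.$$

**Theorem 1.** Let $n\ge1$, $t>0$ and $\ell=\min(t,\tau)$.

**(a)** If (3) and (4) hold and $nL\ell<\Theta_\delta$, then for all $s\ge0$
$$\mathbb E|\mathcal E_{s,s+t}|^n\le K^ne^{-n(\alpha-L\delta)t}\Big(1-\frac{nL\ell}{\Theta_\delta}\Big)^{-\lceil t/\ell\rceil}.$$

**(b)** Suppose that $n\ell>(1+\gamma)\Theta_\delta$ for some $\gamma>0$, and that $t/\ell$ is an integer. Then there is a scalar example satisfying (3) and (4), with $K=L=1$, for which
$$\mathbb E|\mathcal E_{0,t}|^n\ge e^{-n(\alpha-\delta)t}(\delta/m_1)^{\gamma t/\ell}.$$

**(c)** Under (H2), condition (4) holds with $\tau=\infty$ and $m_k=\min(c_k\epsilon,\ 2d_1+d_2\epsilon\sqrt k)$. For fixed $\delta\in(0,c_0]$, as $\epsilon\to0$,
$$\Theta_\delta/\log(1/\epsilon)\to\infty .$$
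If $c_k=\sigma k^\rho$ with $\rho\ge1/2$, then $\Theta_\delta\asymp\epsilon^{-1/\rho}$.

Since $m_1\to0$ with $\epsilon$, parts (a) and (b) identify the threshold up to a factor $1+o(1)$. Taking $\delta=\alpha$ in (b) gives actual growth of the moments.

Under exactly the hypotheses of (2), we obtain
$$\|\mathcal E_{s,s+t}\|_n\le2^{1/n}e^{a_0/b_0}e^{-(c_0-\delta)t}\qquad\text{for }0\le t\le\Theta_\delta/(2n).$$
This improves both the rate and the order of the horizon. The factor $e^{a_0/b_0}$, which is absent from (2), is needed even for $A_t^\epsilon=A_t=-1+a_0e^{-b_0t}$. If instead the memory satisfies $2nL\tau\le\Theta_\delta$, then (a) applies at all times, with decay rate at least $\alpha-L\delta-2L/\Theta_\delta$.

The $\limsup$ assertion of [1] needs correction.

**Proposition 2.** There is a scalar family satisfying (H2) and a sequence $t_k\uparrow\infty$ such that, for every $\epsilon>0$,
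$$\limsup_k t_k^{-1}\log|\mathcal E_{0,t_k}|=+\infty\quad\text{a.s.}$$
On the other hand, (3) and (4) always imply
$$\mathbb P\Big(\liminf_kt_k^{-1}\log|\mathcal E_{0,t_k}|>-\alpha+L\delta\Big)\le m_1/\delta .$$

Stability for all time therefore requires information on the dynamics of the coefficients.

### 2.2 Stability for all time

Let $\mathcal Z\subset\mathbb R^d$ be closed. Let $b:\mathbb R^d\to\mathbb R^d$ and $G:\mathbb R^d\to\mathbb R^{r\times r}$ be $C^2$. Let $Z$ be a continuous adapted $\mathcal Z$-valued process with
$$dZ_t=b(Z_t)\,dt+\epsilon\,dM_t,\qquad d\langle M\rangle_t=a(Z_t)\,dt,\qquad A_t^\epsilon=G(Z_t).$$
Here $M$ is a continuous local martingale. The matrix $a\ge0$ is measurable and locally bounded, and it may be degenerate.

For a function $f(z,x)$, with $x\in\mathbb R^r\setminus\{0\}$, write
$$\dot f=\nabla_zf\cdot b(z)+\nabla_xf\cdot G(z)x .$$
Given a continuous $g:\mathcal Z\to[1,\infty)$, call $f$ *tame* if it is $C^2$ for $z$ in a neighbourhood of $\mathcal Z$ and, for $z\in\mathcal Z$,
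$$|\operatorname{tr}(a\nabla_z^2f)|+\nabla_zf'\,a\,\nabla_zf\le Cg .$$
Tame functions form a vector space. We make two assumptions.

* **(A1)** The flow $\Phi_t$ of $b$ preserves $\mathcal Z$. All its trajectories in $\mathcal Z$ converge to one equilibrium $z_*$, and $Db(z_*)$ is Hurwitz.
* **(A2)** For some $g$ there are tame functions $w(z)\ge0$ and $V(z,x)$ with the following properties. The sublevel sets of $w$ in $\mathcal Z$ are compact, and $\dot w\le-1$ outside a compact set. Moreover $V(z,\lambda x)=V(z,x)+\log\lambda$ for $\lambda>0$, and on $\mathcal Z$
$$0\le V-\log|x|\le C(1+w),\qquad \dot V\le C-g .$$

Assumption (A2) only restricts the behaviour at infinity. For example, it holds if $a$ is bounded, $z\cdot b(z)\le C-c|z|^2$ and $|G(z)|\le C(1+|z|^2)$. In that case take $g=1+|z|^2$, $w=\lambda|z|^2$ with $\lambda$ large, and $V=\log|x|+w$.

Call $\beta$ *admissible* if $\sup_{t\ge0}e^{\beta t}|e^{tG(z_*)}|<\infty$. Let $-\alpha$ be the spectral abscissa of $G(z_*)$. Every $\beta<\alpha$ is admissible. So is $\beta=\alpha$ if the eigenvalues of real part $-\alpha$ are semisimple.

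**Theorem 3.** Assume (A1) and (A2), and let $\beta$ be admissible. There are $c,C>0$ such that for all $s\ge0$, $n\ge1$ and $\epsilon\ge0$ with $n\epsilon^2\le c$,
$$\mathbb E\Big[\sup_{t\ge0}\Big(e^{(\beta-Cn\epsilon^2)t}|\mathcal E_{s,s+t}|\Big)^n\ \Big|\ \mathcal F_s\Big]^{1/n}\le e^{C(1+w(Z_s))}.$$
In particular, $\limsup_{t\to\infty}t^{-1}\log|\mathcal E_{s,s+t}|\le-\beta+C\epsilon^2$ almost surely.

### 2.3 Riccati diffusions and ensemble filters

Let $R,S\ge0$ and $\operatorname{Ric}(P)=AP+PA'+R-PSP$. Let $\Sigma$ be a measurable map with
$$0\le\Sigma(P)\le\sigma(I+PSP).$$
A *Riccati diffusion* is a continuous adapted process of positive semidefinite matrices satisfying
$$dP_t=\operatorname{Ric}(P_t)\,dt+\epsilon\,dM_t,\qquad d\langle\operatorname{tr}(\Delta M)\rangle_t=4\operatorname{tr}\big(\Delta P_t\Delta\Sigma(P_t)\big)\,dt\tag{5}$$
for every symmetric $\Delta$. This includes the model of [1], where $dM=P^{1/2}d\mathcal W\,\Sigma^{1/2}+\Sigma^{1/2}d\mathcal W'P^{1/2}$. Put $A_t^\epsilon=A-P_tS$.

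Assume that $(A,S^{1/2})$ is detectable and $(A,R^{1/2})$ is stabilisable. We use the following classical facts ([12]; see also [2, §1]). The flow $\Phi_t$ of $\operatorname{Ric}$ preserves the positive semidefinite cone. Every trajectory in the cone converges to the same equilibrium $P_\infty$. The matrix $A_\infty=A-P_\infty S$ is Hurwitz, and we denote its spectral abscissa by $-\alpha$.

**Theorem 4.** Let $\beta$ be admissible for $A_\infty$. There are $c,C,q>0$ such that the following hold whenever $n\ge2$ and $n\epsilon^2\le c$. Write $\Pi=\|(1+|P_0|)^q\|_n$.

**(a)** For every $s\ge0$,
$$\mathbb E\Big[\sup_{t\ge0}\Big(e^{(\beta-Cn\epsilon^2)t}|\mathcal E_{s,s+t}|\Big)^n\ \Big|\ \mathcal F_s\Big]^{1/n}\le C(1+|P_s|)^q .$$

**(b)** For every $t\ge0$,
$$\|P_t\|_n\le C(1+\|P_0\|_n),\qquad\|P_t-\Phi_t(P_0)\|_n\le C\,\Pi\,\epsilon\sqrt n .$$

**(c)** If $X$ solves (1) with $W$ independent of $(P,B)$, then
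$$\sup_{t\ge0}\|X_t-\mathcal E_{0,t}X_0\|_n\le C\,\Pi\sqrt n\,\sup_{t\ge0}\|B_t\|_{2n}.$$

Section 6 shows that detectability and stabilisability are both necessary. It also shows that the rate loss $n\epsilon^2$ and the range $n\lesssim\epsilon^{-2}$ have the optimal order.

Now consider the filtering model
$$d\mathsf x_t=A\mathsf x_t\,dt+R^{1/2}dW_t,\qquad dY_t=O\mathsf x_t\,dt+d\widetilde W_t,\qquad \mathsf x_0\sim\mathcal N(\hat x_0,\hat P_0),$$
with $S=O'O$. Let $\hat x_t$ and $\hat P_t=\Phi_t(\hat P_0)$ be the Kalman–Bucy mean and covariance. Take copies $(x_0^i,W^i,\widetilde W^i)_{0\le i\le N}$ of $(\mathsf x_0,W,\widetilde W)$, independent of each other and of the model. The ensemble filter is
$$dx^i_t=Ax^i_t\,dt+R^{1/2}dW^i_t+P_tO'\Big[dY_t-O\bar x_t\,dt-\tfrac{1+\kappa}2O(x^i_t-\bar x_t)\,dt-\kappa\,d\widetilde W^i_t\Big],$$
where $\bar x=\frac1{N+1}\sum_ix^i$ and $P=\frac1N\sum_i(x^i-\bar x)(x^i-\bar x)'$. The case $\kappa=1$ is the perturbed-observation filter, and $\kappa=0$ is the filter of Sakov and Oke; see [3].

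**Corollary 5.** Assume detectability and stabilisability, and let $\kappa\in\{0,1\}$. There are $c,C>0$ such that for $2\le n\le cN$,
$$\sup_{t\ge0}\|P_t-\hat P_t\|_n\le C\sqrt{n/N},\qquad\sup_{t\ge0}\|\bar x_t-\hat x_t\|_n\le Cn/\sqrt N .$$

The constants $c,C,q$ depend on the model, including its dimension, and on $\beta$. They do not depend on $n$, $\epsilon$, $N$ or time. In the proofs they may change from line to line.

## 3. Proofs of Theorem 1 and Proposition 2

**Part (a).** Put $\eta_u=(\xi_u-\delta)_+$ and $\theta=nL\ell$. By Markov's inequality, for $y>0$,
$$\mathbb P(\eta_u>y\mid\mathcal F_{u-\tau})\le e^{-J(\delta+y)}\le e^{-\Theta_\delta y}.$$
Integrating this tail gives $\mathbb E[e^{\theta\eta_u}\mid\mathcal F_{u-\tau}]\le(1-\theta/\Theta_\delta)^{-1}$.

Let $p=\lceil t/\ell\rceil$. By Jensen's inequality,
$$\mathbb E\exp\Big(nL\int_s^{s+t}\eta_u\,du\Big)\le\frac1\ell\int_0^\ell\mathbb E\prod_{j=0}^{p-1}e^{\theta\eta_{s+u+j\ell}}\,du\le(1-\theta/\Theta_\delta)^{-p}.$$
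The last step is successive conditioning, which applies because $\ell=\tau$ whenever $p>1$. Now insert $\xi\le\delta+\eta$ into (3).

**Part (b).** Choose $h>\delta$ with $n\ell(h-\delta)>(1+\gamma)J(h)$. Independently on each block $[j\tau,(j+1)\tau)$, let $\xi$ equal $h$ with probability $e^{-J(h)}$ and $0$ otherwise. If $\tau=\infty$ there is one block. Set $A_t=-\alpha$ and $A_t^\epsilon=-\alpha+\xi_t$.

Since $h^ke^{-J(h)}\le m_k^k$, condition (4) holds for the natural filtration. Furthermore
$$\mathbb E\,\mathcal E_{0,t}^n\ge e^{-n\alpha t}\big(e^{n\ell h-J(h)}\big)^{t/\ell}\ge e^{-n(\alpha-\delta)t}e^{\gamma J(h)t/\ell},$$
and $e^{J(h)}\ge\delta/m_1$.

**Part (c).** Letting $\epsilon\to0$ in (H2) gives $|A_t|\le d_1$. This proves (4), and also $\delta\le c_0\le d_1$.

Put $h_0=4ed_1$. For $h\ge h_0$ and small $\epsilon$, take $k=\lfloor(h/(2ed_2\epsilon))^2\rfloor\ge1$. Then $m_k\le h/e$, so $J(h)\ge k\ge ch^2/\epsilon^2$. For $\delta<h\le h_0$ we have $J(h)/(h-\delta)\ge J(\delta)/h_0$. Hence
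$$\Theta_\delta\ge c\min\Big\{\epsilon^{-2},\ \sup_kk\log\frac\delta{c_k\epsilon}\Big\}.$$
As $k$ is arbitrary, $\Theta_\delta/\log(1/\epsilon)\to\infty$.

If $c_k=\sigma k^\rho$, the choice $k=\lfloor(\delta/(e\sigma\epsilon))^{1/\rho}\rfloor$ gives $\Theta_\delta\ge c\epsilon^{-1/\rho}$. For the reverse bound take $h=2d_1$. The second entry of the minimum defining $m_k$ then contributes nothing to $J(h)$, so
$$J(h)\le\sup_{k>0}k\log\frac h{\sigma\epsilon k^\rho}=\frac\rho e\Big(\frac h{\sigma\epsilon}\Big)^{1/\rho}.\qquad\square$$

For these $m_k$, the examples in (b) satisfy (H2) with the same $c_k$ and enlarged $d_1,d_2$. So the order $\epsilon^{-1/\rho}$ is sharp within the class considered in [1].

**Proof of Proposition 2.** Let $\gamma_k$ be independent standard Gaussians and let $t_k=2^k-1$. Put $A_t=-1$, and $A_t^\epsilon=-1+\epsilon|\gamma_k|$ on $[t_{k-1},t_k)$. Then (H2) holds with $c_k=\sqrt k$. However,
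$$t_k^{-1}\log\mathcal E_{0,t_k}\ge-1+\epsilon|\gamma_k|/2,$$
and $\limsup|\gamma_k|=\infty$ almost surely.

For the second claim, Fatou's lemma gives $\mathbb E\liminf_kt_k^{-1}\int_0^{t_k}\xi_u\,du\le m_1$. Apply Markov's inequality and (3). $\square$

## 4. Proof of Theorem 3

We construct a function $F(z,x)$, comparable to $\log|x|$, that decreases at rate at least $\beta$ along the noiseless dynamics. We then exponentiate it. The tools are classical: correctors, converse Lyapunov functions, and exponential supermartingales as in [9, 13]. Translate so that $z_*=0$.

**Step 1: the exact rate near the equilibrium.** Put $\bar G=G(0)+\beta I$ and $b_1=Db(0)$. Since $e^{t\bar G}$ is bounded, $\bar G$ is similar to the direct sum of a skew-symmetric matrix and a Hurwitz matrix. So there is $Q>0$ with $\bar G'Q+Q\bar G\le0$.

Define linear maps into the symmetric matrices by
$$\Gamma(z)=(DG(0)[z])'Q+Q\,DG(0)[z],\qquad\Lambda(z)=\int_0^\infty e^{t\bar G'}\,\Gamma(e^{tb_1}z)\,e^{t\bar G}\,dt .$$
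The integral converges because $b_1$ is Hurwitz. Integrating the derivative of the integrand gives
$$\Lambda(b_1z)+\bar G'\Lambda(z)+\Lambda(z)\bar G=-\Gamma(z).$$
The matrix $H(z)=Q+\Lambda(z)$ is positive definite near $0$. By the last identity, the terms linear in $z$ cancel in
$$\Lambda(b(z))+(G(z)+\beta I)'H(z)+H(z)(G(z)+\beta I)=\bar G'Q+Q\bar G+O(|z|^2).$$
Therefore the dot derivative of $\frac12\log x'H(z)x$ is at most $-\beta+C_0|z|^2$ near $0$, for some $C_0>0$.

Choose $Q_1$ with $b_1'Q_1+Q_1b_1=-2C_0I$, and set
$$V_0=\tfrac12\log x'H(z)x+z'Q_1z .$$
For some $\rho>0$, the function $V_0$ is smooth and satisfies $\dot V_0\le-\beta$ on $\{|z|\le3\rho\}$.

**Step 2: gluing.** Let $\zeta$ be smooth, equal to $1$ on $\{|z|\le2\rho\}$, and supported in $\{|z|<3\rho\}$. Put $V_1=V+\zeta\,(V_0-V)$.

The added term is invariant under positive scaling of $x$ and has compact support in $z$. On $\mathcal Z$ it is therefore bounded, as are its dot derivative and its first two $z$-derivatives. Hence $V_1$ is tame, and for some $C_1>0$,
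$$\dot V_1\le-\beta\ \text{ if }|z|<2\rho,\qquad\dot V_1\le C_1-g\ \text{ on }\mathcal Z .\tag{6}$$

**Step 3: compensating for excursions.** Let $f:\mathbb R^d\to[0,1]$ be smooth, equal to $0$ on $\{|z|\le\rho\}$ and to $1$ on $\{|z|\ge2\rho\}$. We construct a tame function $U(z)$ such that
$$0\le U\le C(1+w),\qquad\dot U\le-f\quad\text{on }\mathcal Z .\tag{7}$$

Choose $w_0>0$ with $\dot w\le-1$ on $\{w\ge w_0\}$. The set $\mathcal K=\{z\in\mathcal Z:w\le w_0+2\}$ is compact. Since $b_1$ is Hurwitz, $0$ has a forward-invariant open neighbourhood contained in $\{|z|<\rho\}$. By (A1) and compactness, $\Phi_T(\mathcal K)$ lies in this neighbourhood for some $T$. The function
$$u(z)=\int_0^Tf(\Phi_tz)\,dt$$
is $C^2$ near $\mathcal Z$. On $\mathcal K$ it satisfies $\dot u=f\circ\Phi_T-f=-f$.

Take a smooth $\theta\ge0$, equal to $1$ on $(-\infty,w_0+1]$ and to $0$ on $[w_0+2,\infty)$. Take a smooth nondecreasing $\chi$, equal to $0$ on $(-\infty,w_0]$, with $\chi'=1$ on $[w_0+1,\infty)$. Set
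$$U=\theta(w)u+\lambda\chi(w).$$
On $\{w\le w_0+1\}$ we have $\dot U=-f+\lambda\chi'(w)\dot w\le-f$. Elsewhere $\dot U\le C-\lambda$, which is at most $-1$ for large $\lambda$.

The first term of $U$ is tame because it has compact support in $\mathcal Z$. The second is tame because $w$ is tame and $\chi',\chi''$ are bounded. This proves (7).

**Step 4: the supermartingale.** Put $F=V_1+(C_1+|\beta|)U$. By (6) and (7), $F$ is tame and
$$\dot F\le-\beta-g\,\mathbf 1_{\{|z|\ge2\rho\}},\qquad-C\le F-\log|x|\le C(1+w).\tag{8}$$

Fix a unit vector $x$ and let $F_t=F(Z_{s+t},\mathcal E_{s,s+t}x)$. By Itô's formula, the drift of $e^{2nF_t}$ equals $2ne^{2nF_t}$ times
$$\dot F+\tfrac{\epsilon^2}2\operatorname{tr}(a\nabla_z^2F)+n\epsilon^2\,\nabla_zF'a\nabla_zF\ \le\ -\beta-g\,\mathbf 1_{\{|z|\ge2\rho\}}+C_2n\epsilon^2g .$$
Suppose $C_2n\epsilon^2\le1$. Since $g$ is bounded on $\{|z|\le2\rho\}$, the right side is at most $-\beta+C_3n\epsilon^2$. Thus
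$$\mathcal Y_t=\exp\big(2n[F_t-F_0+(\beta-C_3n\epsilon^2)t]\big)$$
is a positive local supermartingale with $\mathcal Y_0=1$.

The maximal inequality gives $\mathbb P(\sup_t\mathcal Y_t>y\mid\mathcal F_s)\le1/y$. Hence $\mathbb E[\sup_t\mathcal Y_t^{1/2}\mid\mathcal F_s]\le2$. By (8),
$$\big(e^{(\beta-C_3n\epsilon^2)t}|\mathcal E_{s,s+t}x|\big)^n\le e^{nC(1+w(Z_s))}\,\mathcal Y_t^{1/2}.$$
Summing over an orthonormal basis of vectors $x$, with Minkowski's inequality, completes the proof. $\square$

## 5. Proofs of Theorem 4 and Corollary 5

### Part (a)

We apply Theorem 3 on the positive semidefinite cone, with $b=\operatorname{Ric}$ and $G(P)=A-PS$. Writing $\tilde P=P-P_\infty$, we have
$$\operatorname{Ric}(P)=A_\infty\tilde P+\tilde PA_\infty'-\tilde PS\tilde P .\tag{9}$$
The linear part is Hurwitz, so (A1) holds.

Choose $Q>0$ with $\operatorname{tr}Q=1$ and $A_\infty'Q+QA_\infty=-c_*I$, where $c_*>0$. Define
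$$H=(I+P)^{-1},\qquad v=\operatorname{tr}(Q(I+P)),\qquad g=1+\tfrac12\operatorname{tr}(HPSP),$$
$$w=\lambda\log v,\qquad V=\tfrac12\log x'Hx+\tfrac12\log\det(I+P).$$
The form $x'Hx$ regularises the classical Kalman–Bucy Lyapunov function $x'P^{-1}x$. The determinant supplies the negative drift that absorbs the noise. We verify (A2).

*Size.* We have $v\ge1$ and $v\asymp1+|P|$. Also $|x|^2/\det(I+P)\le x'Hx\le|x|^2$. Hence $0\le V-\log|x|\le C(1+w)$.

*Drift of $w$.* Put $\psi=\operatorname{tr}(Q\tilde PS\tilde P)\ge0$. By (9),
$$\dot v=-c_*\operatorname{tr}\tilde P-\psi\le C-c_*v-\psi .\tag{10}$$
With $\lambda=2/c_*$, this gives $\dot w\le-1$ outside a compact set.

*Drift of $V$.* Put $y=Hx$, so that $x=(I+P)y$. Then
$$\begin{aligned}(x'Hx)^{\textstyle\cdot}&=2y'(A-PS)(I+P)y-y'\operatorname{Ric}(P)y\\&=y'(A+A'-R-PS-SP-PSP)y\\&=y'(A+A'-R+S)y-x'Sx\ \le\ C\,x'Hx,\end{aligned}$$
because $H^2\le H$. Since $|PH|\le1$,
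$$(\log\det(I+P))^{\textstyle\cdot}=2\operatorname{tr}(APH)+\operatorname{tr}(HR)-\operatorname{tr}(HPSP)\le C-\operatorname{tr}(HPSP).$$
Together these give $\dot V\le C-g$.

*Tameness.* By (5), $a(P)$ is the covariance of the Gaussian matrix
$$\Xi=P^{1/2}\mathsf G\,\Sigma^{1/2}+\Sigma^{1/2}\mathsf G'P^{1/2},$$
where $\mathsf G$ has independent standard normal entries. Thus
$$\operatorname{tr}(a\nabla^2f)=\mathbb E\,D^2f[\Xi,\Xi],\qquad\nabla f'a\nabla f=\mathbb E\,(Df[\Xi])^2 .$$
Put $\hat\Xi=H^{1/2}\Xi H^{1/2}$. In the Frobenius norm,
$$\mathbb E|\hat\Xi|_F^2\le4\operatorname{tr}(HP)\operatorname{tr}(H\Sigma)\le4r\sigma\big(r+\operatorname{tr}(HPSP)\big)\le Cg .\tag{11}$$

Replace $P$ by $P+h\Xi$. The increments of $\log x'Hx$, $\log\det(I+P)$ and $\log v$ are, respectively,
$$\log e'(I+h\hat\Xi)^{-1}e,\qquad\log\det(I+h\hat\Xi),\qquad\log\big(1+h\operatorname{tr}(\varrho\hat\Xi)\big).$$
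Here $e=H^{1/2}x/|H^{1/2}x|$ is a unit vector, and $\varrho=H^{-1/2}QH^{-1/2}/v$ is positive definite with trace one. In each case the first derivative at $h=0$ is bounded by $C|\hat\Xi|_F$ and the second by $C|\hat\Xi|_F^2$. By (11), $V$ and $w$ are tame.

Theorem 3 now gives (a), since $e^{C(1+w)}\le C'(1+|P|)^q$.

### Part (b)

Since $PSP\le2\tilde PS\tilde P+2P_\infty SP_\infty$, the quadratic variation of $v_t=v(P_t)$ has density
$$4\epsilon^2\operatorname{tr}(QPQ\Sigma)\le4\epsilon^2v\operatorname{tr}(Q\Sigma)\le C\epsilon^2v(1+\psi).$$
By (10), if $n\epsilon^2\le c$, the drift of $v_t^n$ is at most
$$nv^{n-1}\big[C-c_*v-\psi+Cn\epsilon^2(1+\psi)\big]\le c_*nv^{n-1}(C_4-v)\le c_*(C_4^n-v^n).$$
The last inequality is convexity. Localisation and Fatou's lemma, applied to $e^{c_*t}v_t^n$, give $\mathbb Ev_t^n\le\mathbb Ev_0^n+C_4^n$. This is the first bound.

For the second bound we interpolate between the two flows, a method used for Riccati diffusions in [2, 11]. Let $E_t=E_t(P)$ be the transition matrix of $A-\Phi_t(P)S$ from time $0$. Solving the variational equations gives
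$$D\Phi_t(P)[\Delta]=E_t\Delta E_t',\qquad D^2\Phi_t(P)[\Delta,\Delta]=-2E_t\Delta\Big(\int_0^tE_u'SE_u\,du\Big)\Delta E_t' .$$
By (a) with $\epsilon=0$ and $\beta=\alpha/2$,
$$|D\Phi_t(P)|+|D^2\Phi_t(P)|\le C(1+|P|)^qe^{-\alpha t}.\tag{12}$$

Apply Itô's formula to $u\mapsto\Phi_{t-u}(P_u)$. The first-order drift cancels, because $\partial_t\Phi_t(P)=D\Phi_t(P)[\operatorname{Ric}(P)]$. We get
$$P_t-\Phi_t(P_0)=\epsilon\int_0^tD\Phi_{t-u}(P_u)[dM_u]+\frac{\epsilon^2}2\int_0^tD^2\Phi_{t-u}(P_u):a(P_u)\,du,$$
where $|a(P)|\le C(1+|P|)^3$.

The Burkholder–Davis–Gundy inequality for continuous martingales holds in $L^n$, $n\ge2$, with constant $C\sqrt n$ [14]. Combine it with (12) and Minkowski's inequality. After enlarging $q$,
$$\|P_t-\Phi_t(P_0)\|_n\le C(\epsilon\sqrt n+\epsilon^2)\sup_u\|(1+|P_u|)^q\|_n .$$
After decreasing $c$, the first bound applies with exponent $qn$. The supremum is then at most $C\Pi$.

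### Part (c)

Take $\beta=3\alpha/4$ and $c$ small. By (a) and (b), after enlarging $q$,
$$\|\mathcal E_{u,t}\|_{2n}\le C\,\Pi\,e^{-\alpha(t-u)/2}.\tag{13}$$
Given $(P,B)$, the vector $X_t-\mathcal E_{0,t}X_0$ is centred Gaussian with covariance $\int_0^t\mathcal E_{u,t}B_uB_u'\mathcal E_{u,t}'\,du$. Any centred Gaussian vector $\gamma$ satisfies $\|\gamma\|_n^2\le n\,\mathbb E|\gamma|^2$. By the Minkowski and Hölder inequalities,
$$\|X_t-\mathcal E_{0,t}X_0\|_n^2\le nr\int_0^t\|\mathcal E_{u,t}\|_{2n}^2\,\|B_u\|_{2n}^2\,du .$$
Now use (13). $\square$

### Proof of Corollary 5

The reduction to (5) is known [3, 5]. We recall it to make the independence explicit.

Apply to the particle index an orthogonal matrix whose row number $0$ is $(N+1)^{-1/2}(1,\dots,1)$. Denote the transformed particles by $z^j$ and the transformed Brownian motions by $\omega^j,\tilde\omega^j$. Then $P=N^{-1}\sum_{j=1}^Nz^j(z^j)'$, and for $j\ge1$,
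$$dz^j=\big(A-\tfrac{1+\kappa}2PS\big)z^j\,dt+R^{1/2}d\omega^j-\kappa PO'd\tilde\omega^j .$$
This is a closed system with locally Lipschitz coefficients. By Itô's formula, $P$ satisfies (5) with $\epsilon=N^{-1/2}$ and $\Sigma=R+\kappa PSP$. There is no explosion, because the drift of $\operatorname{tr}P$ is at most $C(1+\operatorname{tr}P)$.

The vectors $z_0^1,\dots,z_0^N$ are independent with law $\mathcal N(0,\hat P_0)$. Bernstein's inequality, applied entrywise, gives $\|P_0-\hat P_0\|_k\le C\sqrt{k/N}$ for $2\le k\le N$. In particular $\Pi\le C$ when $n\le cN$. By (12) and convexity of the cone,
$$|\Phi_t(P_0)-\hat P_t|\le C(1+|P_0|)^q|P_0-\hat P_0| .$$
Hölder's inequality and Theorem 4(b) now give the covariance bound.

Let $d\nu_t=dY_t-O\hat x_t\,dt$ be the innovation, which is a Brownian motion. The error $X=\bar x-\hat x$ satisfies
$$dX=(A-PS)X\,dt+(P-\hat P)O'd\nu+\frac{R^{1/2}d\omega^0-\kappa PO'd\tilde\omega^0}{\sqrt{N+1}} .$$
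The Brownian motion $(\nu,\omega^0,\tilde\omega^0)$ is independent of $P$. So this equation has the form (1), and the covariance bound gives $\sup_t\|B_t\|_{2n}\le C\sqrt{n/N}$. Also $\|X_0\|_{2n}\le C\sqrt{n/N}$. Theorem 4(c) and (13) yield $\|X_t\|_n\le Cn/\sqrt N$. $\square$

## 6. Sharpness of Theorem 4

**Both structural hypotheses are necessary.** If detectability fails, there is a vector $e\ne0$ with $Ae=\lambda e$, $Se=0$ and $\operatorname{Re}\lambda\ge0$. Then $\mathcal E_{0,t}e=\exp(\lambda t)\,e$.

If stabilisability fails, there is $e\ne0$ with $e^*A=\lambda e^*$, $Re=0$ and $\operatorname{Re}\lambda\ge0$. Start from $P_0=0$. The process $\exp(-2t\operatorname{Re}\lambda)\,e^*P_te$ is a nonnegative local supermartingale starting at $0$. So $P_te=0$ for all $t$, and $e^*\mathcal E_{0,t}=\exp(\lambda t)\,e^*$.

In both cases $|\mathcal E_{0,t}|\ge1$ for all $t$ and all $\epsilon$.

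**The dependence on $n\epsilon^2$ is optimal.** Take $r=1$, $A=S=1$, $R=3$ and $\Sigma=3+\kappa P^2$, with $P_0$ deterministic. Then $P_\infty=3$ and $\alpha=2$. Put $y=\min(n\epsilon^2,4)$ and $\mathcal Y_t=\mathcal E_{0,t}^ne^{-nP_t/4}$. The drift of $\mathcal Y$, divided by $n\mathcal Y$, is
$$-2+\tfrac14(P-3)^2+\tfrac18n\epsilon^2P\Sigma\ \ge\ -2+\tfrac14(P-3)^2+\tfrac38yP\ \ge\ -2+\tfrac98y-\tfrac9{64}y^2\ \ge\ -2+\tfrac9{16}y .$$
Since $0\le\mathcal Y_t\le e^{nt}$, the local submartingale $e^{n(2-9y/16)t}\mathcal Y_t$ is a true submartingale. Therefore
$$\|\mathcal E_{0,t}\|_n\ge e^{-P_0/4}\exp\Big[\Big(-2+\tfrac9{16}\min(n\epsilon^2,4)\Big)t\Big].$$
A rate loss of order $n\epsilon^2$ thus does occur, and for $n\epsilon^2\ge4$ the $n$-th moment grows exponentially. The same example shows that both orders are optimal in Theorem 3.
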